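\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title[Bordism of plane fields of arbitrary rank]{Bordism of plane fields of arbitrary rank and its applications to foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb RP}
\newcommand{\CP}{\mathbb CP}
\newcommand{\HP}{\mathbb HP}
\newcommand{\NN}{\mathfrak N}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sti}{\cong_{\mathrm{st}}}

\begin{document}

\begin{abstract}
For $H=O,SO,\Spin$ and every rank $p$, we study the bordism group of closed $n$-dimensional $H$-manifolds $M$ with a rank-$p$ subbundle of $TM\oplus\R$. This is the bordism problem for pseudo-Riemannian metrics of arbitrary signature. One may assume $2p\leq n+1$, and we determine the image and the kernel of the forgetful map to $\Omega_n^H(BO(p))$. The image is cut out by Stiefel--Whitney numbers. The kernel has order at most two and is given by explicit congruences on $n$ and $p$.

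The computation also applies to smooth foliations, with $BO(p)$ replaced by Haefliger's classifying space. As an application, for $2p<n$, an oriented or Spin bordism class of dimension $n$ contains a manifold with a foliation of codimension $p$ if and only if $p$ or the Euler characteristic is even.
\end{abstract}

\maketitle

\section{Introduction}

A smooth manifold carries a pseudo-Riemannian metric of signature $(p,q)$ exactly when its tangent bundle splits into summands of ranks $p$ and $q$. Such a splitting is also the first requirement for a foliation of codimension $p$. For $p=1$, its existence is decided by the Euler characteristic. For larger $p$, the obstructions on a given manifold involve the homotopy groups of Grassmannians \cite{Thomas69}. This suggests two questions up to bordism. Which bordism classes contain a manifold with such a splitting? When does a splitting prescribed along a closed manifold extend over some manifold which it bounds?

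Stong \cite{Stong74} answered the first question for unoriented bordism and obtained partial results for oriented bordism; see also Iberkleid \cite{Iberkleid74}. Koschorke \cite{Koschorke74} studied both plane fields and foliations through the singularities of bundle maps. For unoriented and oriented manifolds, he described the image of the forgetful map to singular bordism by Stiefel--Whitney numbers, and he proved this map injective in the unoriented case. The second question goes back to Reinhart \cite{Reinhart63}. For Spin manifolds, it is the problem of selection rules for topology change. It was treated in Lorentzian signature by Gibbons--Hawking \cite{GH92} and Smirnov--Torres \cite{ST20}, and for oriented two-plane fields by Bais--May Custodio--Torres \cite{BCT24}.

Recently, Kuroda \cite{Kuroda26} proved a Pontryagin--Thom theorem for actual, rather than stable, tangential structures. Combining it with Smith fiber sequences, he computed bordism groups of line subbundles and of oriented two-plane subbundles. His computations involve a single cyclic obstruction group. In rank $p$, the corresponding obstruction groups are whole bordism groups in dimensions $0,\dots,p-1$, and their size grows rapidly with $p$. We show that, for oriented and for Spin manifolds, at most one element of order two survives.

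Let $H\in\{O,SO,\Spin\}$. We write $\Omega_n^{H,p}$ for the bordism group of closed $n$-dimensional $H$-manifolds $M$ with a subbundle $E\subset TM\oplus\R$ of rank $p$. A bordism is an $H$-bordism $W$ with a subbundle of $TW$ extending the given ones, where $\R$ is identified with the normal line of the boundary as in \cite{Kuroda26}. No orientation of $E$ is required. Put $q=n+1-p$. Taking orthogonal complements exchanges $p$ and $q$, so we lose nothing by assuming $p\leq q$.

For a vector bundle $E$ over a closed manifold $M$, we say that $(M,E)$ satisfies \emph{condition $(\mathrm V_k)$} if
\[
\langle y\,w_j(TM-E),[M]\rangle=0
\]
for every $j>k$ and every polynomial $y$ in the Stiefel--Whitney classes of $TM$ and $E$. Our first main result answers the second question in every signature.

\begin{thm}\label{thm:main}
Let $1\leq p\leq q$ and $n=p+q-1$. The image of
\[
\epsilon\colon\Omega_n^{H,p}\longrightarrow\Omega_n^H(BO(p)),\qquad [M,E\subset TM\oplus\R]\longmapsto[M,E],
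\]
consists of the classes satisfying $(\mathrm V_q)$. The kernel is $\Z/2$ in the cases listed below, and is zero in all other cases.
\[
\begin{array}{c|l}
H&\text{Condition on $p$ and $n$}\\\hline
SO&p\text{ odd and }n\equiv1\pmod4\\
\Spin&p\text{ odd and }n\equiv1,3,5\pmod8\\
\Spin&p\text{ arbitrary and }n\equiv4\pmod8
\end{array}
\]
\end{thm}

For $p=1$, condition $(\mathrm V_q)$ is empty, and we recover the kernels in \cite[Theorems~1.3 and~1.4]{Kuroda26}. Our second result answers the first question, and does so with integrable plane fields. All foliations are of class $C^\infty$.

\begin{thm}\label{thm:existence}
Let $1\leq p\leq n/2$ and $\alpha\in\Omega_n^H$. The following are equivalent.
\begin{enumerate}
\item The class $\alpha$ contains a connected manifold with a tangent $p$-plane field.
\item Either $p$ is even, or the manifolds in $\alpha$ have even Euler characteristic.
\end{enumerate}
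If $p<n/2$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] The class $\alpha$ contains a connected manifold with a foliation of codimension $p$.
\end{enumerate}
\end{thm}

For example, in every even codimension there are foliated Spin manifolds of signature one. In contrast, an oriented two-plane field forces the signature to be even \cite{Atiyah70}, and $p$ independent vector fields force it to be divisible by a power of two which grows with $p$ \cite[Chapter~IV, \S2]{LM89}.

Finally, let $\mathcal F_n^H(p)$ be the cobordism group of codimension-$p$ foliations of closed $n$-dimensional $H$-manifolds, where the foliation of a cobordism is transverse to the boundary. Let $\mathcal P_n^H(p)$ be the analogous group of $p$-plane fields $E\subset TM$, where the plane field on a cobordism is tangent to the boundary. Let $B\Gamma_p$ be Haefliger's classifying space. For odd $n$, the Kervaire semi-characteristic of $M$ is $\widehat\chi(M)=\sum_{k<n/2}\dim H_k(M;\Z/2)\bmod2$.

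\begin{thm}\label{thm:foliated}
Let $2\leq p\leq n/2$. Each of the forgetful maps
\[
\mathcal F_n^H(p)\longrightarrow\Omega_n^H(B\Gamma_p),\qquad
\mathcal P_n^H(p)\longrightarrow\Omega_n^H(BO(p))
\]
has as its image the classes satisfying $(\mathrm V_{n-p})$, and has the kernel given in Theorem~\ref{thm:main}. When $n$ is odd and the kernel is nonzero, $\widehat\chi$ is a cobordism invariant which maps the kernel isomorphically onto $\Z/2$.
\end{thm}

The case $H=O$ and the Stiefel--Whitney criterion for the images are essentially due to Stong and Koschorke, and we claim no novelty for oriented manifolds in ranks $p\leq2$. To our knowledge, the oriented and Spin kernels in general rank, and Theorem~\ref{thm:existence} for these two structures, are new. Two related problems remain open here: we do not compute the kernel for String manifolds, and we do not treat oriented subbundles, which correspond to the groups $\Spin(p,q)_0$ of \cite{BCT24}.

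The main step is a realization theorem. Given a manifold $Z$ with a bundle $Q$, we compactify $Q$ to a product of projective bundles in which $Z$ is a zero locus. Each projective factor uses one unit of the rank $p$. At most four factors are needed to make the total space a Spin boundary, and we make room for them by lowering the rank of the stable tangent bundle of $Z$ within its bordism class.

Section~\ref{sec:prelim} collects the results we quote. Section~\ref{sec:smith} identifies the obstruction groups, and Section~\ref{sec:defect} studies the tangent bundles of their elements. Section~\ref{sec:computation} contains the realization theorem and the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:existence} and~\ref{thm:foliated} are proved in Section~\ref{sec:applications}.

\section{Tangential bordism and Haefliger structures}\label{sec:prelim}

Cohomology has coefficients in $\Z/2$, and $\NN_*$ denotes unoriented bordism. We write $V\sti V'$ for an isomorphism after adding trivial bundles, possibly of different ranks.

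Put $h=1,2,4$ for $H=O,SO,\Spin$, respectively. The space $BH$ is $(h-1)$-connected, and its cohomology is generated by Stiefel--Whitney classes. The Wu class $v_k\in H^k(BH)$ vanishes unless $h\mid k$; see \cite{Hoekzema20}. On a closed manifold of even dimension $N$, we have $w_N=v_{N/2}^2$. Together with the real, complex and quaternionic projective spaces, this shows that
\begin{equation}\label{eq:parity}
\text{some closed $N$-dimensional $H$-manifold has odd Euler characteristic}\iff 2h\mid N.
\end{equation}

\begin{thm}[{\cite[Theorem~1.1 and Proposition~1.2]{Kuroda26}}]\label{thm:kuroda}
Let $V\to B$ be a vector bundle of rank $n+1$. Then $\pi_{-1}(B^{-V})$ is the group of closed $n$-manifolds $g\colon M\to B$ with an actual isomorphism $TM\oplus\R\cong g^*V$, modulo the relation generated by direct bordisms, that is, bordisms $G\colon W\to B$ with a compatible actual isomorphism $TW\cong G^*V$. If $n\neq1$, any two representatives of a class are joined by a single direct bordism.
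\end{thm}

\begin{thm}[Thurston]\label{thm:thurston}
\begin{enumerate}
\item The homotopy fiber of $B\Gamma_r\to BO(r)$ is $(r+1)$-connected \cite{Thurston74a}.
\item Let $r\geq2$. Suppose that $W$ carries a Haefliger structure of codimension $r$ with normal bundle $E$ and an epimorphism $TW\to E$, and that these data come from a foliation near a closed subset. Then they are homotopic, relative to that subset, to the data of a foliation \cite{Thurston74b}.
\item A closed connected manifold of Euler characteristic zero has a foliation of codimension one \cite{Thurston76}.
\end{enumerate}
\end{thm}

We treat two cases at once. In the \emph{linear case}, put $A_r=BO(r)$, and in the \emph{foliated case}, put $A_r=B\Gamma_r$. An \emph{$A_r$-bundle} is a vector bundle of rank $r$ with a lift of its classifying map to $A_r$. Such bundles are closed under pullback and direct sum. Line bundles admit lifts because they are flat. By Theorem~\ref{thm:thurston}(1), so does every rank-$r$ bundle over a complex of dimension at most $r+2$, and the map $A_r\to BO$ is $r$-connected.

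We also need the following standard fact in the rank just below that of Theorem~\ref{thm:kuroda}.

\begin{lemma}\label{lem:actual}
Let $V\to B$ be a bundle of rank $m\geq3$ over a connected space. Every element of $\pi_0(B^{-V})$ is represented by a connected manifold $g\colon M\to B$ with an actual isomorphism $TM\cong g^*V$.
\end{lemma}

\begin{proof}
Choose a connected representative with a stable isomorphism. For dimension reasons, the latter comes from an isomorphism $TM\oplus\R\cong g^*V\oplus\R$. The last summand on the right defines a nowhere-zero vector field $e$ on $M\times\R$. For a closed connected cooriented hypersurface $M'\subset M\times\R$, the only obstruction to deforming $e|_{M'}$ to the normal field is an integer $\delta(M')$.

Attach an embedded trivial $r$-handle to the top of $M\times[0,1]$, where $r\in\{1,2\}$. The new upper boundary $M'\cong M\#(S^r\times S^{m-r})$ is connected and represents the same class. With a suitable sign convention, the Poincar\'e--Hopf theorem gives $\delta(M')=\delta(M)+(-1)^r$. After finitely many steps we reach $\delta=0$, and the isomorphism can then be deformed to one which preserves the summand $\R$.
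\end{proof}

\section{Smith fiber sequences}\label{sec:smith}

Fix $p\geq1$. Let $B_j$ be the homotopy pullback of $BH\to BO$ along the Whitney sum map $A_p\times BO(j)\to BO$. It carries bundles $E$ and $F$ of ranks $p$ and $j$. Put
\[
X_j=B_j^{\,\R^{p+j}-E-F}.
\]
An element of $\pi_mX_j$ is represented by a \emph{triple} $(M,E,F)$: a closed $m$-dimensional $H$-manifold, an $A_p$-bundle, and a bundle of rank $j$, together with an isomorphism $TM\sti E\oplus F$. Adding a trivial line to $F$ gives maps $X_{j-1}\to X_j$, and
\[
\operatorname*{colim}_j\pi_mX_j=\Omega_m^H(A_p).
\]
In the linear case, Theorem~\ref{thm:kuroda} identifies $\Omega_n^{H,p}$ with $\pi_nX_q$, where $q=n+1-p$, and identifies $\epsilon$ with the map to the colimit.

For $j>d$, we write an element of $\NN_d(BH)$ as $[Z,Q]$, where $Z$ is a closed $d$-manifold and $Q$ is a bundle of rank $j$ with an $H$-structure on $TZ\oplus Q$. This is possible because every stable bundle over $Z$ has a representative of rank $j$, unique up to isomorphism.

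Given a triple, let $Z$ be the zero locus of a transverse section of $F$. Then $TM|_Z\cong TZ\oplus F|_Z$ and $TZ\sti E|_Z$. We put $z_j[M,E,F]=[Z,F|_Z]$.

\begin{prop}\label{prop:exact}
If $j\geq p$ and $m-j<p$, there is an exact sequence
\[
\pi_mX_{j-1}\longrightarrow\pi_mX_j\xrightarrow{\ z_j\ }\NN_{m-j}(BH)\xrightarrow{\ \partial\ }\pi_{m-1}X_{j-1}\longrightarrow\pi_{m-1}X_j.
\]
\end{prop}

\begin{proof}
The sphere bundle of $F\to B_j$ is equivalent to $B_{j-1}$. The Smith fiber sequence \cite[Theorem~5.1]{Detal26} therefore reads
\[
X_{j-1}\longrightarrow X_j\longrightarrow\Sigma^jB_j^{\,\R^p-E},
\]
and its second map takes the zero locus of a section of $F$. The projection $B_j\to A_p\times BH$ has fiber $O/O(j)$, so it is $j$-connected. Since $A_p\to BO$ is $p$-connected, the map $B_j^{\,\R^p-E}\to MO\wedge BH_+$ is an isomorphism on homotopy groups in degrees below $p$.
\end{proof}

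\begin{cor}\label{cor:image}
Let $l\geq k\geq p$ and $m\leq p+k$. An element of $\pi_mX_l$ comes from $\pi_mX_k$ if and only if it satisfies $(\mathrm V_k)$.
\end{cor}

\begin{proof}
Necessity is clear. Elements of $\NN_*(BH)$ are detected by characteristic numbers \cite[Theorem~17.2]{CF64}. Those of $z_j[M,E,F]$ are the numbers $\langle y\,w_j(F),[M]\rangle$, where $y$ is a polynomial in the Stiefel--Whitney classes of $E$ and $TM$. Under $(\mathrm V_k)$, we can therefore lower the rank successively for $j=l,\dots,k+1$.
\end{proof}

\section{Tangent bundles of the zero loci}\label{sec:defect}

\begin{defi}
A class in $\NN_d$ or $\NN_d(BH)$ has \emph{defect $c$} if it has a representative whose tangent bundle is stably isomorphic to an $A_{d-c}$-bundle.
\end{defi}

The classes of defect $c$ form a subgroup, contained in that of defect $c-1$. Every class has defect $0$, by the foliation by points. Defects add under products in $\NN_*$.

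\begin{lemma}\label{lem:reduction}
Let $k\equiv3\pmod4$. An oriented stable bundle $\xi$ over a complex of dimension at most $k+2$ has a representative of rank $k$ if $w_{k+1}(\xi)=0$.
\end{lemma}

\begin{proof}
The $(k+2)$-skeleton of $SO/SO(k)$ is $\RP^{k+2}/\RP^{k-1}$, and both $\Sq^1$ and $\Sq^2$ are nonzero on its bottom class. Hence $\pi_k(SO/SO(k))=\Z/2$ and $\pi_{k+1}(SO/SO(k))=0$. The only obstruction is the primary one, which is $w_{k+1}(\xi)$.
\end{proof}

Let $Y=SU(3)/SO(3)$ be the Wu manifold. It is simply connected of dimension five, with $w(Y)=1+w_2+w_3$ and $w_2w_3\neq0$. By Lemma~\ref{lem:reduction}, $TY$ is stably isomorphic to a bundle of rank three, which lifts to $A_3$. For $d\geq4$, define a projective bundle $Z_d=\RP(V)\to Z_0$ by
\begin{equation}\label{eq:Zd}
(Z_0,V)=
\begin{cases}
(T^2,\ L_1\oplus L_2\oplus\R^{d-3}),&d\text{ even},\\
(Y,\ \R^{d-4}),&d\text{ odd},
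\end{cases}
\end{equation}
where $L_1,L_2$ are the M\"obius bundles of the two circles. Then
\begin{equation}\label{eq:Zd-numbers}
\chi(Z_d)=0,\qquad w_2w_{d-2}[Z_d]=1.
\end{equation}
For odd $d$, this follows at once from $Z_d=Y\times\RP^{d-5}$. For even $d$, put $u=w_1(L_1)w_1(L_2)$ and let $x$ be the tautological class. Expanding $w(Z_d)=(1+x+w_1(L_1))(1+x+w_1(L_2))(1+x)^{d-3}$ gives $w_{d-2}=x^{d-2}+ux^{d-4}$ and $w_2=u+\varepsilon x^2$ for some $\varepsilon\in\Z/2$. Both $x^d$ and $ux^{d-2}$ evaluate to $1$, which proves \eqref{eq:Zd-numbers}.

\begin{lemma}\label{lem:defect}
Let $d\geq2$. A class $[Z]\in\NN_d$ of even Euler characteristic has defect $2$. If $d\geq4$ and moreover $w_2w_{d-2}[Z]=0$, it has defect $3$.
\end{lemma}

\begin{proof}
By Thom's theorem, $\NN_*$ is a polynomial algebra with one generator $g_m$ in each dimension $m$ not of the form $2^t-1$. We use Stong's manifolds $P(n_1,\dots,n_k)$, the projective bundles of the sum of the $k$ tautological lines over $\RP^{n_1}\times\dots\times\RP^{n_k}$. For $k\geq2$, this manifold has dimension $m=\sum n_a+k-1$, and it is indecomposable exactly when $\sum_a\binom{m-1}{n_a}$ is odd \cite[Lemma~3.4]{Stong73}. It is a flat bundle. If the base has a parallelizable factor of dimension $c$, the flat connection gives a foliation with trivial tangent bundle of rank $c$. The class then has defect $c$.

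Take $g_2=\RP^2$, $g_4=P(1,1,0)$ and $g_5=Y$. The last two have defect $2$. For $m\geq6$, take
\[
g_m=
\begin{cases}
P(3,0,0,0),&m=6,\\
P(1,1,1,1,0,\dots,0),&m\geq8\text{ even},\\
P(3,2^t,0,\dots,0),&m\geq9\text{ odd}.
\end{cases}
\]
In the last line, $t\geq1$ is the position of a zero below the leading binary digit of $m-1$. Such a position exists because $m+1$ is not a power of two, and $2^t\leq(m-1)/2\leq m-4$. In each line, the nonzero entries contribute an even sum to Stong's criterion and the number of zeros is odd. So these manifolds are generators, and they have defect $3$.

Every monomial other than a power of $g_2$ thus has defect $2$, and in particular has even Euler characteristic. These monomials span the classes of even Euler characteristic, which proves the first assertion. Among them, only $g_2^ag_4$ and $g_2^ag_5$ can fail to have defect $3$. The classes of defect $3$ therefore have index at most two among those of even Euler characteristic. They satisfy $w_2w_{d-2}=0$, so the second assertion follows from \eqref{eq:Zd-numbers}.
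\end{proof}

\begin{lemma}\label{lem:defect-BH}
Let $c\leq\min(h,d)$. A class $[Z,Q]\in\NN_d(BH)$ has defect $c$ if $[Z]\in\NN_d$ does.
\end{lemma}

\begin{proof}
Put $r=d-c$, and let $D$ be the cofiber of $A_r^{\,\R^r-E}\to MO$. The class $[Z,Q]$ has defect $c$ exactly when it maps to zero in $\pi_d(D\wedge BH_+)$. The spectrum $D$ is $r$-connected, so $D\wedge BH$ is $(r+h)$-connected. Hence the projection $\pi_d(D\wedge BH_+)\to\pi_dD$ is an isomorphism.
\end{proof}

\section{The bordism groups and their computation}\label{sec:computation}

Throughout this section, let $1\leq p\leq q$, and assume $p<q$ in the foliated case. Put
\[
N=p+q,\qquad j=q+i,\qquad d=N-j=p-i\qquad(1\leq i\leq p).
\]
Then $j-d=q-p+2i\geq2i$. Let $R_j\subset\NN_d(BH)$ be the image under $z_j$ of the kernel of $\pi_NX_j\to\Omega_N^H$. Proposition~\ref{prop:exact} gives the following principle.
\begin{equation}\label{eq:descent}
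\parbox{0.82\textwidth}{If $x\in\pi_NX_j$ and $z_j(x)\in R_j$, then some element of $\pi_NX_{j-1}$ has the same image as $x$ in $\Omega_N^H$.}
\end{equation}
Our aim is to determine $R_j$.

\subsection{Products of projective bundles}

Suppose that $TZ\sti E_Z$ for an $A_{d-c}$-bundle $E_Z$, and that $Q=Q_1\oplus\dots\oplus Q_s$. Form the $N$-manifold
\[
P=\RP(Q_1\oplus\R)\times_Z\dots\times_Z\RP(Q_s\oplus\R),
\]
with tautological line bundles $\lambda_1,\dots,\lambda_s$. Then $TP\sti E\oplus F$, where
\begin{equation}\label{eq:construction}
E=E_Z\oplus\lambda_1\oplus\dots\oplus\lambda_s,\qquad F=\bigoplus_a\lambda_a\otimes Q_a.
\end{equation}
If $s\leq i+c$, then $\rank E\leq p$. Here and below, we add trivial lines to $E$ to make it an $A_p$-bundle. The projections $\lambda_a\to Q_a$ define a transverse section of $F$. Its zero locus is a copy of $Z$, on which $F$ restricts to $Q$.

\begin{lemma}\label{lem:construction}
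Suppose that $s\leq i+c$ and that $Q_s$ is a line bundle. If $H=SO$, suppose that every $Q_a$ has odd rank. If $H=\Spin$, suppose that each $Q_a$ with $a<s$ is either a trivial line or orientable of rank $3$ modulo $4$. Then $[Z,Q]\in R_j$.
\end{lemma}

\begin{proof}
Let $P'$ be the fiber product of the first $s-1$ factors. Since $\RP(Q_s\oplus\R)\cong S(Q_s\oplus\R)$, the manifold $P$ bounds the disk bundle $W$ of $Q_s\oplus\R$ over $P'$. We have $TW\sti TP'\oplus Q_s$.

For a bundle $V$ of rank $k$ and a line bundle $\lambda$ with $x=w_1(\lambda)$,
\[
w_1(\lambda\otimes V)=w_1(V)+kx,\qquad
w_2(\lambda\otimes V)=w_2(V)+(k-1)xw_1(V)+\tbinom k2x^2.
\]
A trivial line $Q_a$ contributes only a circle factor. The hypotheses therefore imply that $TW$ has the same $w_1$ as the pullback of $TZ\oplus Q$ if $H=SO$, and the same $w_1$ and $w_2$ if $H=\Spin$. So $W$ admits an $H$-structure. Since $Z$ is a retract of $W$, we can change this structure by classes in $H^0(Z)$ and $H^1(Z)$ until it induces the given structure on $TP|_Z=TZ\oplus Q$.
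\end{proof}

\subsection{Zero loci of even Euler characteristic}

\begin{thm}\label{thm:even}
Every class $[Z,Q]\in\NN_d(BH)$ with $\chi(Z)$ even lies in $R_j$.
\end{thm}

\begin{proof}
If $d<h$, then $\NN_d(BH)=\NN_d$ and the class is zero. We therefore assume $d\geq h$, and use Lemmas~\ref{lem:defect} and~\ref{lem:defect-BH} to choose representatives. Since $j\geq d+2$, two trivial lines split off from $Q$.

For $H=O$, apply Lemma~\ref{lem:construction} with $c=1$ and $Q=Q_1\oplus\R$. For $H=SO$, apply it with $c=2$ and with $Q=Q_1\oplus\R$ or $Q=Q_1\oplus\R\oplus\R$, whichever makes the rank of $Q_1$ odd.

Now let $H=\Spin$, so that $d\geq4$ and $j\geq6$. Write
\[
j=k+r+1,\qquad k\equiv3\pmod4,\qquad 0\leq r\leq3,
\]
and consider the orientable stable bundle $\xi=Q-\det Q$. If $\xi$ has a representative $Q_1$ of rank $k$, then
\[
Q\cong Q_1\oplus\R^r\oplus\det Q.
\]
Regard $\R^r$ as $r$ separate lines if $r\leq2$, and as one summand if $r=3$. The number of summands is then $s=2,3,4,3$ for $r=0,1,2,3$. Lemma~\ref{lem:construction} applies with $c=2$, unless $(i,r)=(1,2)$, in which case it applies with $c=3$. Moreover,
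\[
k=d+(q-p)+2i-r-1.
\]
If $i\geq2$ or $r\leq1$, then $k\geq d$. In that case $Q_1$ exists and we are done.

Suppose from now on that $i=1$ and $r\in\{2,3\}$, so that $k\geq d-2$. Consider the two characteristic numbers
\[
\varphi_1=w_2w_{d-2}[Z],\qquad\varphi_2=\langle w_d(\xi),[Z]\rangle.
\]

\emph{Step 1.} Assume that $\varphi_1=0$ if $r=2$, and that $\varphi_2=0$ if $k=d-1$. We show that the class lies in $R_j$. It has the required defect $c$, so it is represented by a manifold with a tangential structure in $A_{d-c}\times B\Spin$. This space has fundamental group $\Z/2$, detected by $w_1$. Since $d\geq4$, surgeries on $0$-spheres and circles make $Z$ connected and make $\pi_1Z\to\Z/2$ injective. Then $H^1(Z)$ is spanned by $w_1(Z)$.

By Lemma~\ref{lem:reduction}, it suffices to show $w_{k+1}(\xi)=0$. This is clear if $k\geq d$, and is the hypothesis if $k=d-1$. If $k=d-2$, then by Poincar\'e duality we must show that
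\[
w_1(Z)w_{d-1}(\xi)=\Sq^1w_{d-1}(\xi)=w_d(\xi)
\]
vanishes. The Spin condition on $TZ\oplus Q$ says that $w_2(\xi)=w_2(Z)+w_1(Z)^2=v_2(Z)$. Since $k\equiv3\pmod4$, Wu's formulas give
\[
w_2(\xi)w_k(\xi)=v_2(Z)w_k(\xi)=\Sq^2w_k(\xi)=w_2(\xi)w_k(\xi)+w_d(\xi).
\]
Hence $w_d(\xi)=0$.

\emph{Step 2.} If $r=2$, we construct an element of $R_j$ with even Euler characteristic and $\varphi_1=1$. Take $Z_0$ and $V$ from \eqref{eq:Zd}. We have $TZ_0\sti E_0$, where $E_0$ is an $A_{\dim Z_0-2}$-bundle. Put $U=L_1\oplus L_2$ if $d$ is even, and $U=E_0$ if $d$ is odd. Then $V\oplus U$ is orientable and $TZ_0\oplus V\oplus U$ is Spin.

The number $\rank V+j$ is odd, so we can choose $t\in\{1,3\}$ with $\rank V+j-t\equiv0\pmod4$. As $j-t\geq3$, we can add trivial lines to $U$ to obtain a bundle $Q_0$ of rank $j-t$. By the formulas in the proof of Lemma~\ref{lem:construction}, $\RP(V\oplus Q_0)$ is Spin. Thus
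\[
M=\RP(V\oplus Q_0)\times\RP^t
\]
is a Spin boundary when $\RP^t$ is given a bounding structure. If $\lambda,\lambda'$ are the tautological lines, then $TM\sti E\oplus F$ for
\[
E=E_0\oplus(\lambda\otimes V)\oplus\lambda',\qquad F=(\lambda\otimes Q_0)\oplus t\lambda'.
\]
These bundles have ranks $d$ and $j$. The projection section of $F$ vanishes on $\RP(V)=Z_d$, so \eqref{eq:Zd-numbers} gives the claim.

\emph{Step 3.} If $k=d-1$, we construct an element of $R_j$ with even Euler characteristic, $\varphi_1=0$ and $\varphi_2=1$. Here $4\mid d$ and $j=d+r$. Let $Z=(S^4)^{d/4}$, and let $Q$ be the sum of $\R^r$ and the quaternionic Hopf bundles of the factors. This pair has the required numbers.

If $r=3$, then $U=Q\oplus\R$ is quaternionic. Apply \eqref{eq:construction} with $s=1$ and $E_Z=0$. The manifold $\RP(U)$ is the circle bundle of $\gamma^{\otimes2}$ over $\CP(U)$, where $\gamma$ is the tautological complex line. Since $Z$ is $3$-connected and $U$ has even complex rank, $\CP(U)$ is Spin. So is the disk bundle of $\gamma^{\otimes2}$, and $\RP(U)$ is a Spin boundary.

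If $r=2$, then $p=q$, so we are in the linear case. Now $U=Q\oplus\mathbb C$ is quaternionic. Take $M=\CP(U)$, $E=\gamma^*$ and $F=\gamma^*\otimes_{\mathbb C}Q$. The zero locus is again $(Z,Q)$. The manifold $M$ bounds a three-disk bundle over the $2$-connected manifold $\HP(U)$, so it is a Spin boundary.

Given any class of even Euler characteristic, we add the element of Step~2 and then that of Step~3, as necessary. This reduces the theorem to Step~1.
\end{proof}

\subsection{Zero loci of odd Euler characteristic}

By Theorem~\ref{thm:even}, $R_j$ has index at most two, and it is the whole group when $d$ is odd. We single out two \emph{exceptional cases}, in both of which $d$ is even:
\begin{itemize}
\item[(a)] $p$ and $q$ are odd and $i=1$;
\item[(b)] $H=\Spin$, $N\equiv5\pmod8$, and $i$ is the element of $\{1,2\}$ with $i\equiv p\pmod2$.
\end{itemize}

\begin{prop}\label{prop:odd}
Outside the exceptional cases, $R_j=\NN_d(BH)$.
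\end{prop}

\begin{proof}
Let $d$ be even. We need one element of $R_j$ with odd Euler characteristic. For $t=0,1,2,3$, let $Y_t$ be a point, $\RP^1$, $\RP^1\times\RP^1$ and $\RP^3$, respectively, and put $M=\RP^{N-t}\times Y_t$. Use $T\RP^a\sti(a+1)\lambda$ on each factor. Let $E$ consist of $d+1$ of these lines from the first factor and one from each factor of $Y_t$, and let $F$ consist of the remaining $j$ lines. Then $F$ has a transverse section with zero locus $\RP^d$. The condition $\rank E\leq p$ reads $i\geq1,2,3,2$ for $t=0,1,2,3$, and it implies $j\geq2i\geq t$. We choose $t$ as follows.
\[
\begin{array}{l|c}
\text{Case}&t\\\hline
N\text{ odd and }H\neq\Spin,\text{ or }N\equiv3\pmod4&0\\
N\equiv0\pmod4,\ i\geq2&1\\
N\equiv1\pmod4,\ i\geq3&2\\
N\equiv2\pmod4,\ i\geq2&3
\end{array}
\]
For $t>0$, the first factor of $M$ is Spin and $Y_t$ is a Spin boundary. For $t=0$, the manifold $\RP^N$ bounds the disk bundle of $\gamma^{\otimes2}$ over $\CP^{(N-1)/2}$, which is oriented, and is Spin if $N\equiv3\pmod4$. So $M$ is an $H$-boundary in each case.

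This covers every $i$ when $p$ and $q$ are both even. Each class $[M]\in\Omega_N^H$ comes from $(M,\R^p,TM)\in\pi_NX_N$, so \eqref{eq:descent} shows that
\begin{equation}\label{eq:even-even}
\pi_NX_q\longrightarrow\Omega_N^H\text{ is surjective if $p$ and $q$ are even.}
\end{equation}

The remaining case is $H=\Spin$ and $N=8a+1$. Apply \eqref{eq:even-even} to $\HP^{2a}$, with the even ranks $d<j-1$ in place of $p$ and $q$. We obtain a Spin manifold $M_1$ of odd Euler characteristic with $TM_1\sti E_1\oplus F_1$, where $E_1$ is an $A_d$-bundle and $\rank F_1=j-1$. For $d=0$, simply take $F_1=T\HP^{2a}$. A zero locus $Z$ of $F_1$ satisfies
\[
\chi(Z)\equiv\langle w_d(E_1)w_{j-1}(F_1),[M_1]\rangle\equiv\chi(M_1)\equiv1\pmod2.
\]
The triple $(M_1\times\RP^1,E_1\oplus\lambda,F_1\oplus\lambda)$, with the bounding structure on $\RP^1$, has the same zero locus.
\end{proof}

\begin{lemma}\label{lem:exceptional}
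Let $[Z,Q]=z_j[M,E,F]$, where $\dim M=N$. In case \textup{(a)}, $\chi(Z)\equiv\chi(M)\pmod2$. In case \textup{(b)}, $\chi(Z)$ is even.
\end{lemma}

\begin{proof}
Write $Z_E$ and $Z_F$ for zero loci of $E$ and $F$. In case (a),
\[
w_N(M)=w_p(E)w_q(F)+w_{p-1}(E)w_{q+1}(F).
\]
The two terms evaluate to $\chi(Z_E)$ and $\chi(Z)$, and $Z_E$ has odd dimension $q$.

In case (b), we prove that
\begin{equation}\label{eq:kappa}
\chi(Z)\equiv\kappa:=\langle w_1(E)w_{N-1}(M),[M]\rangle\pmod2
\end{equation}
for all \emph{oriented} triples with these ranks and this dimension. This suffices, because a Spin manifold of dimension $N=8a+5$ has $w_{N-1}=v_{4a+2}^2=0$.

We work in the linear case with $H=SO$. Both sides of \eqref{eq:kappa} are homomorphisms on $\pi_NX_j$. Both equal $1$ on $(\RP^N,(d+1)\lambda,j\lambda)$, because $d$ is even and $\binom{N+1}2$ is odd. It therefore suffices to show that $\kappa=0$ when $\chi(Z)$ is even.

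The manifolds used for $H=SO$ in Theorem~\ref{thm:even} have the form $P'\times S^1$, where each component of $P'$ has Euler characteristic zero. They satisfy $w_{N-1}=0$. By subtracting such triples, we may assume that $F$ has rank $q$. (If $j=q+2$, the second zero locus has odd dimension, so Theorem~\ref{thm:even} applies to it as well.) Then
\[
w_{N-1}(M)=w_p(E)w_{q-1}(F)+w_{p-1}(E)w_q(F),
\]
and $w_1(E)=w_1(F)$ gives
\[
\kappa=w_1w_{q-1}[Z_E]+w_1w_{p-1}[Z_F].
\]
Both zero loci have Euler characteristic congruent to $\langle w_p(E)w_q(F),[M]\rangle\equiv\chi(M)=0$. By Lemma~\ref{lem:defect} and $\NN_1=0$, both terms vanish.
\end{proof}

\subsection{The kernel}

We continue to treat the linear and foliated cases together. Put $n=N-1$.

\begin{thm}\label{thm:kernel}
The kernel of $\pi_nX_q\to\Omega_n^H(A_p)$ is $\Z/2$ if $p,q$ are odd and $2h\nmid N$, or if $H=\Spin$ and $N\equiv5\pmod8$. Otherwise it is zero. In the first case, the kernel is the image of $\partial\colon\NN_{p-1}(BH)\to\pi_nX_q$, and $\partial[Z,Q]\neq0$ exactly when $\chi(Z)$ is odd.
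\end{thm}

\begin{proof}
For $j>q$, the kernel of $\pi_nX_{j-1}\to\pi_nX_j$ is the cokernel of $z_j\colon\pi_NX_j\to\NN_{N-j}(BH)$. This is zero for $j>N$. By Proposition~\ref{prop:odd}, it is also zero outside the exceptional cases, which concern at most one value of $j$.

In case (a), every class in $\Omega_N^H$ comes from $\pi_NX_{q+1}$, by Proposition~\ref{prop:odd} and \eqref{eq:descent}. By Lemma~\ref{lem:exceptional} and \eqref{eq:parity}, the image of $z_{q+1}$ contains a class of odd Euler characteristic exactly when $2h\mid N$. It contains all classes of even Euler characteristic by Theorem~\ref{thm:even}. This proves the assertions in this case.

In case (b), the cokernel of $z_j$ is $\Z/2$ by Theorem~\ref{thm:even} and Lemma~\ref{lem:exceptional}. If $j=q+1$, we are done. If $j=q+2$, then $\pi_nX_{q+1}\to\Omega_n^H(A_p)$ has kernel $\Z/2$. Its generator satisfies $(\mathrm V_q)$, so it comes from $\pi_nX_q$ by Corollary~\ref{cor:image}. Since $\pi_nX_q\to\pi_nX_{q+1}$ is injective, the result follows.
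\end{proof}

Theorem~\ref{thm:main} is the linear case of Corollary~\ref{cor:image} and Theorem~\ref{thm:kernel}.

\section{Applications}\label{sec:applications}

\subsection{Plane fields and foliations in a bordism class}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Put $N=n$ and $q=n-p$. Clearly (3) implies (1). Suppose that $TM=E\oplus F$, where $E$ has odd rank $p$. If $n$ is odd, then $\chi(M)=0$. If $n$ is even, then $\chi(M)$ is congruent to the Euler characteristic of a zero locus of $E$, which has odd dimension. So (1) implies (2).

Assume (2). If $n=2$, then $\alpha$ contains a torus, so let $n\geq3$. Lift $\alpha$ to $\pi_NX_N$ and apply \eqref{eq:descent} for $j=N,\dots,q+1$. Outside the exceptional cases, this is possible by Proposition~\ref{prop:odd}. In the exceptional cases, Lemma~\ref{lem:exceptional} and (2) show that the zero locus has even Euler characteristic, so Theorem~\ref{thm:even} applies. Hence $\alpha$ comes from $\pi_NX_q$.

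By Lemma~\ref{lem:actual}, $\alpha$ contains a connected manifold with an actual splitting $TM\cong E\oplus F$, where $E$ is an $A_p$-bundle. The linear case gives (1). For $2\leq p<q$, the foliated case and Theorem~\ref{thm:thurston}(2) give (3). For $p=1$, a line field forces $\chi(M)=0$, and Theorem~\ref{thm:thurston}(3) gives (3).
\end{proof}

\subsection{Foliated cobordism and the semi-characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:foliated}]
Put $q=n+1-p$ and $N=n+1$, so that $p<q$ and $n\geq4$. A plane field or a foliation on $M$ gives an actual splitting $TM\cong E\oplus F'$, where $E$ is an $A_p$-bundle and $\rank F'=q-1$. The class of $(M,E,F'\oplus\R)$ in $\pi_nX_q$ is a cobordism invariant.

If two such classes agree, Theorem~\ref{thm:kuroda} provides a single bordism with $TW\cong E\oplus F$, in which the normal of the boundary lies in $F$. This is a cobordism of plane fields. In the foliated case, Theorem~\ref{thm:thurston}(2) turns it into a foliated cobordism. By Lemma~\ref{lem:actual} and Theorem~\ref{thm:thurston}(2), every element of $\pi_nX_{q-1}$ is represented by a plane field or a foliation. Thus $\mathcal P_n^H(p)$ and $\mathcal F_n^H(p)$ are identified with the image of $\pi_nX_{q-1}\to\pi_nX_q$ in the two cases.

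By Corollary~\ref{cor:image}, this image consists of the classes satisfying $(\mathrm V_{q-1})$. In particular, it contains the kernel in Theorem~\ref{thm:kernel}. The same corollary determines its image in $\Omega_n^H(A_p)$. This proves the assertions on images and kernels.

Now let $p,q$ be odd and $2h\nmid N$, so that $H\neq O$. Suppose that the class $y$ of $(M,E,F'\oplus\R)$ lies in the kernel. Then $y$ vanishes in $\pi_nX_{q+1}$. So $M=\partial W$ with $TW\sti E\oplus F$, where $F$ has rank $q+1$ and extends $F'\oplus\R^2$. We have $y=\pm\partial[Z,F|_Z]$, where $Z$ is the zero locus of a section of $F$ extending the last basis vector. By Theorem~\ref{thm:kernel}, $y\neq0$ exactly when $\chi(Z)$ is odd. We claim that
\begin{equation}\label{eq:semi}
\chi(Z)\equiv\chi(W)\equiv\widehat\chi(M)\pmod2.
\end{equation}

The reduction of $TW|_M$ to $TM$ defines a relative class $w_N\in H^N(W,M)$, which evaluates to $\chi(W)$. The splitting of $TM$ is an actual isomorphism, so this class is pulled back from the pair
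\[
\bigl(BO(p)\times BO(q+1),\ BO(p)\times BO(q-1)\bigr).
\]
The cohomology of this pair is the ideal $(w_q(F),w_{q+1}(F))$ in the cohomology of the first space. The formulas of Whitney and Wu therefore hold in $H^*(W,M)$. As $p,q$ are odd and $w_1(E)=w_1(F)$, they give
\[
w_N=w_p(E)w_q(F)+w_{p-1}(E)w_{q+1}(F),\qquad
w_p(E)w_q(F)=\Sq^1\bigl(w_{p-1}(E)w_q(F)\bigr).
\]
The last class vanishes because $W$ is orientable, and $w_{p-1}(E)w_{q+1}(F)$ evaluates to $\chi(Z)$. This proves the first congruence in \eqref{eq:semi}.

The second is the classical argument used in \cite{LMP69}. By the exact sequence of $(W,M)$ and duality, $\chi(W)+\widehat\chi(M)$ is congruent to the rank of the mod $2$ intersection form of $W$. This form is alternating because $v_{N/2}(W)=0$, so its rank is even.

Hence an element of the kernel is nonzero exactly when $\widehat\chi(M)=1$. In particular, $\widehat\chi$ vanishes on every representative of zero. Since it is additive under disjoint union, it is a well-defined homomorphism on the cobordism group.
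\end{proof}

\end{document}
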